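\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\def\Enn{{\mathbb{N}}}
\def\Zee{{\mathbb{Z}}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Samp}{Samp}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Undecidability for Pairs of Morphic Words,\\
with Applications to Monadic Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carton and Thomas proved that the monadic second-order theory of $(\Enn,<)$
stays decidable when one morphic predicate is added. We settle the problem
for several morphic predicates: two of them can make even the first-order
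theory undecidable. One can be the set of powers of $2$, and the other can be
generated by a primitive morphism. In fact, every computable set can be
encoded in such a pair. A morphic partner of this kind also exists for the
squares, for the Fibonacci numbers, and for every other morphic set with
polynomially large gaps. As an application, no algorithm decides whether a
given morphic word has a $1$ at some position $2^n$. The proof builds a
numeration system in which the representations of the powers of $2$ spell out
a computation.
\end{abstract}

\section{Decidability and undecidability}

B\"uchi \cite{Bu} proved that the monadic second-order theory of $(\Enn,<)$
is decidable. Elgot and Rabin \cite{ER} showed that it remains so after adding
a predicate for the set $k^\Enn=\{1,k,k^2,\ldots\}$, or for the $k$'th powers,
or for the factorials. The first two examples belong to a much larger family.

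An infinite word is {\it morphic} if it is the image, under a coding (a
letter-to-letter map), of a fixed point $\varphi^\omega(a)$ of a nonerasing
morphism $\varphi$. It is {\it primitive morphic} if $\varphi$ can be chosen so
that, for some $n$, every word $\varphi^n(b)$ contains every letter. We apply
the same adjectives to a subset of $\Enn$ when they hold for its
characteristic word.

\begin{theorem}[Carton and Thomas \cite{CT}]
If $P$ is morphic, then the monadic theory of $(\Enn,<,P)$ is decidable.
\label{ct}
\end{theorem}

The method of \cite{CT} handles one predicate at a time, and leaves open what
happens for $(\Enn,<,P_1,\ldots,P_m)$. Expansions by several predicates,
morphic ones among them, are the subject of the survey \cite{Toric}.

There are positive answers in special cases. If all the $P_i$ are automatic in
one base, or in one Pisot numeration system, then their product is again
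morphic and Theorem~\ref{ct} applies. In that case the first-order theory with
addition is decidable too \cite{BHMV,BH}. Berth\'e et al.\ \cite{LICS} went
beyond a common numeration system. They proved, for instance, that the monadic
theory is decidable for the powers of $2$ together with the Fibonacci numbers,
and for the powers of $4$ together with the squares.

The negative results on combining numeration systems, due to Villemaire
\cite{Vi} and to Hieronymi and Schulz \cite{HS}, use addition. To our
knowledge, no tuple of morphic predicates was known to have an undecidable
theory over the order alone. We show that such pairs exist, and that they can
be as complicated as arbitrary computable predicates.

Say that a structure $(\Enn,<,P,R)$ {\it encodes} a set $E\subseteq\Enn$ if one
first-order formula defines in it an infinite set $\{m_0<m_1<\cdots\}$, and a
second formula holds at $m_j$ exactly when $j\in E$. By relativizing
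quantifiers, the first-order and monadic theories of $(\Enn,<,E)$ then reduce
to those of $(\Enn,<,P,R)$.

\begin{theorem}
For every $k\geq2$ and every computable set $E$, there is a primitive morphic
set $R$ such that $(\Enn,<,k^\Enn,R)$ encodes $E$.
\label{main}
\end{theorem}

A set $P$ has {\it large gaps} if, for some $\epsilon>0$, infinitely many pairs
$p<p'$ of consecutive elements of $P$ satisfy $p'-p\geq(p')^\epsilon$. This
holds for every infinite set with $O(N^{\alpha})$ elements below $N$, where
$\alpha<1$. Morphic examples include the squares, the cubes, the Fibonacci
numbers, and the integers with no digit $1$ in base $3$.

\begin{theorem}
For every morphic set $P$ with large gaps and every computable set $E$, there
is a morphic set $R$ such that $(\Enn,<,P,R)$ encodes $E$.
\label{general}
\end{theorem}

For suitable $E$ the resulting theories have Turing degree ${\bf 0}''$, which is
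the largest possible (Corollary~\ref{degree}). By Theorem~\ref{ct}, the number
of predicates cannot be reduced.

Our approach shares its viewpoint with the work of Du, Mousavi, Schaeffer, and Shallit
\cite{DMSS}. They study a word generated by a nonuniform morphism through an
automaton that reads positions in a numeration system fitted to the morphism.
They locate the letters of a morphic image by counting letters in prefixes.
In their treatment of additive squares, they also let an automaton read digits
in one system and emit digits that are evaluated in a second system, where the
total is tested for zero. We use similar devices to get a lower bound. Our two
systems are base $K^2$ and base $K$. Making the two contributions cancel forces
the automaton to read back what it emitted earlier, and so gives it a queue.

Here is the plan. Section~\ref{rep} describes the numeration system, and
Section~\ref{halving} shows that the resulting queue machines can compute.
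Section~\ref{powers} combines the two and proves Theorem~\ref{main}.
Theorem~\ref{general} is proved in Section~\ref{other}. Consequences and open
problems are collected in Section~\ref{conseq}. No proof relies on machine
computation.

\section{A representation with two scales}
\label{rep}

Words are indexed from $0$, and $u[i..j]$ denotes $u[i]\cdots u[j]$. Fix
positive integers $B,K,L$ with $B\geq2$, and an alphabet $A$ with a
distinguished letter $\circ$. Give each letter an integer {\it weight} $e(a)$,
and let the weight of a word be the sum of the weights of its letters. Suppose
that the morphisms $\sigma:A^*\to A^*$ and $\tau:A^*\to\{0,1\}^*$ satisfy
\begin{equation}
|\sigma(a)|=B,\qquad e(\sigma(a))=K\,e(a),\qquad |\tau(a)|=L+e(a)
\label{shape}
\end{equation}
for all $a\in A$, and that $\sigma(\circ)$ begins with $\circ$. Put
$${\bf y}=\sigma^\omega(\circ),\qquad {\bf x}=\tau({\bf y}).$$
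Thus $\bf x$ is the concatenation of the {\it blocks} $\tau({\bf y}[m])$, and
block $m$ begins at position
$$\pos(m)=Lm+e({\bf y}[0..m-1]).$$

We view $\sigma$ as an automaton with state set $A$. On reading the base-$B$
digit $d$ in state $a$, it moves to state $\sigma(a)[d]$ and emits the integer
$$w(a,d)=e(\sigma(a)[0..d-1]).$$
The next lemma says that $\pos(m)$ is found by evaluating the input in base $B$
and the output in base $K$. It is an instance of the prefix decomposition of
Dumont and Thomas \cite{DT}.

\begin{lemma}
Let $m=\sum_{i=1}^{n+1}d_iB^{i-1}$ with $0\leq d_i<B$. Put $a_{n+2}=\circ$ and
$a_i=\sigma(a_{i+1})[d_i]$ for $i=n+1,\ldots,1$. Then ${\bf y}[m]=a_1$ and
$$\pos(m)=L\sum_{i=1}^{n+1}d_iB^{i-1}+\sum_{i=1}^{n+1}w(a_{i+1},d_i)K^{i-1}.$$
\label{position}
\end{lemma}

\begin{proof}
Since ${\bf y}=\sigma({\bf y})$, for $m'\geq0$ and $0\leq d<B$ we have
${\bf y}[Bm'+d]=\sigma({\bf y}[m'])[d]$ and
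$${\bf y}[0..Bm'+d-1]=\sigma({\bf y}[0..m'-1])\ \sigma({\bf y}[m'])[0..d-1].$$
The right side has weight $K\,e({\bf y}[0..m'-1])+w({\bf y}[m'],d)$. Both claims
follow by induction on the number of digits.
\end{proof}

We also need a standard construction, which we spell out to check primitivity.

\begin{lemma}
Suppose that every $\sigma(a)$ contains every letter of $A$, and that
$2\leq|\tau(a)|\leq B$ for all $a$. Then $\bf x$ is primitive morphic, and a
morphism and coding generating it can be computed.
\label{primitive}
\end{lemma}

\begin{proof}
Take new letters $(a,i)$ for $0\leq i<|\tau(a)|$, and set
$\tau'(a)=(a,0)(a,1)\cdots(a,|\tau(a)|-1)$. Cut $\sigma(a)$ into $|\tau(a)|$
nonempty words $u_{a,0},u_{a,1},\ldots$, and define
$\sigma'((a,i))=\tau'(u_{a,i})$. Then $\sigma'\tau'=\tau'\sigma$. The word
$\sigma'((\circ,0))$ begins with $(\circ,0)$ and has length at least $2$, so
$\sigma'^{\,\omega}((\circ,0))=\tau'({\bf y})$. The coding
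$(a,i)\mapsto\tau(a)[i]$ sends this word to $\bf x$.

The image of any letter under $\sigma'$ contains some $\tau'(b)$. Its image
under $\sigma'^{\,2}$ therefore contains $\tau'(\sigma(b))$, and hence every letter.
\end{proof}

\section{Halving machines}
\label{halving}

A {\it halving machine} $M$ consists of a finite set $Q$ of states, an initial
state $q_{\rm in}$, a finite alphabet $\Gamma$ with a blank symbol $\Box$, and a map
$\delta:Q\times\Gamma\times\Gamma\to Q\times\Gamma$. On input $n\geq0$ it starts
with a queue of $n+1$ blanks. Each step removes two symbols from the front and
appends one at the back, and the machine stops when one symbol is left.

It is convenient to number the symbols and the steps backwards. Put $s_i=\Box$
for $n<i\leq2n+1$, put $q_{n+1}=q_{\rm in}$, and define
\begin{equation}
(q_i,s_i)=\delta(q_{i+1},s_{2i+1},s_{2i})\qquad(i=n,n-1,\ldots,1).
\label{run}
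\end{equation}
The {\it result} is $M(n)=q_1$. For $b\in\{0,1\}$, we say that step $i$ reads
$s_{2i+b}$ {\it on side $b$}.

These machines resemble Post's tag systems, whose universality is due to Minsky
\cite{Mi}. Rule \eqref{run} also recalls Robinson's theorem \cite{Ro} that
successor and doubling have an undecidable monadic theory. Here, however, the
queue starts out blank and can only shrink, so there is no room to copy a tape
from one pass to the next. Instead we store numbers as the periods of
repeating patterns.

A {\it counter machine} has a finite set of labels and $r$ counters, which hold
natural numbers and start at $0$. The current label and the set of counters
equal to $0$ determine the next label, and an increment in $\{-1,0,1\}$ for each
counter. A counter equal to $0$ is never decremented. We let the machine run
forever, treating a halt as a loop, and write $\lambda_t$ for its label at time
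$t$. Counter machines can simulate Turing machines, and the translation is
effective \cite{Mi}.

Define
$$f(n)=\#\{t\geq1\ :\ 3\cdot2^t\leq n\}.$$
This function is nondecreasing and takes every value in $\Enn$, each finitely
often.

\begin{theorem}
Given a counter machine, we can construct a halving machine $M$, each of whose
states stores a label, such that $M(n)$ stores $\lambda_{f(n)}$ for all $n\geq0$.
\label{simulate}
\end{theorem}

\begin{proof}
Let $\Gamma=\{\Box,\sharp\}\cup\{0,1\}^r$, and let $v_{t,j}$ be the value of
counter $j$ at time $t$. Define infinite words $W_t$ as follows: $W_t[0]=\sharp$,
and for $h\geq1$,
$$\text{coordinate $j$ of $W_t[h]$ is $1$}\iff 2^{v_{t,j}+1}\text{ divides }h.$$
For example, with one counter the values $0$ and $1$ are stored as
$\sharp01010101\cdots$ and $\sharp00010001\cdots$, respectively.

First we describe a finite transducer $T$. It starts with the label
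$\lambda_t$, receives $W_t[2],W_t[4],\ldots$ in turn, and answers $W_t[2h]$ with
$W_{t+1}[h]$. Coordinate $j$ of $W_t[2h]$ is $1$ iff $2^{v_{t,j}}$ divides $h$.
So the first symbol received shows which counters are $0$. From it, $T$ finds
the increments $\eta_j$, stores them, and replaces its label by $\lambda_{t+1}$.

For each $j$, the transducer also counts, modulo $4$, the $1$'s received in
coordinate $j$, including the current one. It outputs $1$ in that coordinate
iff it has just received a $1$ there and the count is divisible by
$2^{\eta_j+1}\in\{1,2,4\}$. When a $1$ is received the true count is
$h/2^{v_{t,j}}$. Hence the output is $1$ iff $2^{v_{t,j}+\eta_j+1}$ divides $h$,
as required.

The machine $M$ initially stores $\lambda_0$, and behaves as follows.
\begin{itemize}
\item[(a)] Until it reads a $\sharp$, it writes $W_0[0],W_0[1],\ldots$. This needs
only finite memory, since $W_0$ has period $2$ after its first symbol.
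\item[(b)] Whenever it reads a $\sharp$, it writes $\sharp$, remembers the side on
which the $\sharp$ was read, and restarts $T$ with the currently stored label.
\item[(c)] At every other step it gives $T$ the symbol on the remembered side,
writes the answer, and stores the label held by $T$.
\end{itemize}
Transitions not specified by these rules are arbitrary.

The theorem is clear for $n=0$, so let $n\geq1$ and put
$n_t=\lfloor n/2^t\rfloor$. For $n_t\geq1$, let {\it row $t$} consist of the
indices $i$ with $n_{t+1}<i\leq n_t$. It has at least two elements iff
$n_t\geq3$. We show by induction on $t$ that
\begin{equation}
s_{n_t-h}=W_t[h]\qquad(0\leq h<n_t-n_{t+1}),
\label{rows}
\end{equation}
and that during a row $t\geq1$ the stored label changes from $\lambda_{t-1}$ to
$\lambda_t$ if $n_t\geq3$, and is left alone otherwise.

A step $i$ in row $0$ has $2i>n$, and so reads only blanks. Thus \eqref{rows}
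holds for $t=0$ by rule (a).

Assume the claims up to row $t$, and let $n_{t+1}\geq1$. Step $n_{t+1}$ reads
$s_{n_t}=\sharp$ on side $b=n_t-2n_{t+1}$. The other symbol read is not $\sharp$,
because the indices of the $\sharp$'s written so far differ by factors of at
least $2$. So rule (b) applies with side $b$.

If $n_{t+1}<3$, this completes row $t+1$. Otherwise all earlier rows had at
least two elements, so $T$ is restarted with $\lambda_t$. Each remaining step of
the row has the form $i=n_{t+1}-h$ with $h\geq1$ and $i>n_{t+2}$, whence
$$n_{t+1}<2i<2i+1<n_t.$$
Thus it reads two symbols of row $t$, neither of them $\sharp$. The one on side
$b$ is $s_{n_t-2h}=W_t[2h]$. By rule (c) the step writes $W_{t+1}[h]$, and the
label becomes $\lambda_{t+1}$ when $h=1$. This completes the induction.

The label is therefore advanced once for each $t\geq1$ with $n_t\geq3$, that is,
$f(n)$ times.
\end{proof}

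\section{Morphic words along the powers of $k$}
\label{powers}

We now choose the morphisms of Section~\ref{rep} so that looking up a power of
$k$ in $\bf x$ runs a given halving machine.

\begin{theorem}
Let $k\geq2$, let $M$ be a halving machine, and let $\chi:Q\to\{00,01,10,11\}$
be any map. We can construct a power $H$ of $k$ and a primitive morphic binary
word $\bf x$ such that, for every power $p$ of $k$,
$${\bf x}[p..p+1]=\begin{cases}
\chi(M(n)),&\text{if $p=k^2H^{4n+1}$ with $n\geq0$;}\\
00,&\text{otherwise.}\end{cases}$$
\label{sample}
\end{theorem}

\begin{proof}
Identify $\Gamma$ with $\{0,1,\ldots,g-1\}$ so that the blank is $0$. Put
$c=k+1$. Let $H$ be a power of $k^2$ with $H\geq2cg$ and $H\geq|Q|+3$. Then
$H\equiv1\pmod c$. Define
$$K=H^2,\qquad B=H^4,\qquad L=cH,\qquad C=(B-1)/c.$$
The number $C$ is an integer and $cC\geq2cgH^3-1$, so $C\geq2gH^3$.

\medskip\noindent{\it The morphisms.}
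Let $A=Q\cup\{\circ,\oplus,\ominus\}$. Set $e(\oplus)=1$ and $e(\ominus)=-1$, and
give every other letter weight $0$. Define
$$\tau(q)=(0\,\chi(q)\,0^{c-3})^H\quad(q\in Q),\qquad
\tau(a)=0^{L+e(a)}\quad(a\notin Q).$$
Let $Z$ be a word containing each letter of $A$ exactly once, so that $e(Z)=0$
and $|Z|\leq H$. Put
\begin{align*}
\sigma(\circ)&=\circ^{k-1}\ q_{\rm in}\ \circ^{B-k-|Z|}\ Z,\\
\sigma(\oplus)&=\oplus^{K}\ \circ^{B-K-|Z|}\ Z,\\
\sigma(\ominus)&=\ominus^{K}\ \circ^{B-K-|Z|}\ Z.
\end{align*}
Since $B-|Z|=kC+C+1-|Z|>kC$, we have
\begin{equation}
\sigma(\circ)[d]=\circ\quad\text{and}\quad w(\circ,d)=0\qquad(k\leq d\leq kC).
\label{idle}
\end{equation}

For $s,s'\in\Gamma$ we reserve the digit
$$d(s,s')=C-sH^3-s'H.$$
These $g^2$ digits are distinct, are congruent modulo $H$, and lie in $[H,C]$.
For $q\in Q$ we choose $\sigma(q)$ to have length $B$ and weight $0$, to end in
$Z$, and to satisfy
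\begin{equation}
\sigma(q)[d(s,s')]=q'\quad\text{and}\quad w(q,d(s,s'))=c\,s''
\qquad\text{whenever }\delta(q,s,s')=(q',s'').
\label{transition}
\end{equation}
To see that this is possible, first place the letters $q'$ and the suffix $Z$,
all of which have weight $0$. At least $H-1$ positions remain free before the
first reserved digit, between any two consecutive ones, and between the last
one and $Z$. Each of these stretches must be given a prescribed weight, of
absolute value at most $c(g-1)\leq H-1$. Fill it with that many copies of
$\oplus$ or $\ominus$, and pad with $\circ$.

Now \eqref{shape} holds, and ${\bf x}=\tau(\sigma^\omega(\circ))$ is primitive
morphic by Lemma~\ref{primitive}. It remains to locate the powers of $k$. Every
power $p>kH$ can be written uniquely as $p=Hk^tB^n$, with $n\geq0$ and
$k^2\leq k^t\leq kB$. So there are three cases.

\medskip\noindent{\it Case 1: $p=Hk^2B^n$.}
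Consider the run \eqref{run} of $M$ on input $n$. Let $m$ have the base-$B$ digits
$$d_{n+1}=k-1,\qquad d_i=d(s_{2i+1},s_{2i})\quad(1\leq i\leq n).$$
In Lemma~\ref{position} we then have $a_{n+1}=q_{\rm in}$ and $w(\circ,k-1)=0$. By
\eqref{transition}, we have $a_i=q_i$ and $w(a_{i+1},d_i)=cs_i$ for $1\leq i\leq n$.
Hence ${\bf y}[m]=M(n)$. Since
$$L\,(s_{2i+1}H^3+s_{2i}H)\,B^{i-1}=c\,(s_{2i+1}K^{2i}+s_{2i}K^{2i-1}),$$
the lemma gives
$$\pos(m)=L\Bigl((k-1)B^n+\frac{B^n-1}{c}\Bigr)
-c\sum_{j=2}^{2n+1}s_jK^{j-1}+c\sum_{i=1}^{n}s_iK^{i-1}.$$
The first term equals $H(k^2B^n-1)=p-H$. As $s_j=0$ for $j>n$, the other two
terms add up to $cs_1$. Therefore
$$p-\pos(m)=H-cs_1.$$
This number lies in $[1,H]$ and is congruent to $1$ modulo $c$. So $p$ and $p+1$
lie in block $m$, which is $\tau(M(n))$, and they carry the word $\chi(M(n))$.

\medskip\noindent{\it Case 2: $p=Hk^tB^n$ with $k^3\leq k^t\leq kB$.}
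Since $k\equiv-1\pmod c$, we can write $k^t=cD+\rho$ with $\rho\in\{1,k\}$. From
$k^3=c(k^2-k)+k$ and $kB=c\cdot kC+k$ we get $k\leq D\leq kC$. Let $m$ have
leading digit $D$, followed by $n$ digits equal to $\rho C$. By \eqref{idle} and
Lemma~\ref{position}, we have ${\bf y}[m]=\circ$ and
$$\pos(m)=Lm=H\bigl(cDB^n+\rho(B^n-1)\bigr)=p-\rho H.$$
As $\rho H+1<L$, both $p$ and $p+1$ lie in block $m$, which is $0^L$.

\medskip\noindent{\it Case 3: $p\leq kH$.}
Here $p$ and $p+1$ lie in block $0$, which is also $0^L$.
\end{proof}

We record a local form of Case 1 for later use. The word
$X_n=\tau(\sigma^n(q_{\rm in}))$ occurs in $\bf x$ at position
$(k-1)LB^n=(k^2-1)HB^n$. Hence
\begin{equation}
|X_n|=LB^n\qquad\text{and}\qquad X_n[HB^n..HB^n+1]=\chi(M(n)).
\label{local}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a counter machine with three special labels {\tt next}, {\tt no}, and
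{\tt yes} that does the following for $j=0,1,2,\ldots$ in turn. It visits
{\tt next}, decides whether $j\in E$ without using the special labels, and then
visits {\tt yes} or {\tt no} accordingly. Let $M$ be given by
Theorem~\ref{simulate}. Let $\chi(q)$ be $01$, $10$, or $11$ when $q$ stores
{\tt next}, {\tt no}, or {\tt yes}, respectively, and $00$ otherwise. Let $R$ be
the set whose characteristic word is the word $\bf x$ of Theorem~\ref{sample}.

Write $\Samp(p)$ for $p\in k^\Enn$. The successor function is definable from
$<$, so we may use the predicate
$$\Vis(p):=\Samp(p)\ \wedge\ (R(p)\vee R(p+1)).$$
Let $z_0z_1\cdots$ be the characteristic word of $E$. As $p$ runs through the
positions satisfying $\Vis$, the pairs ${\bf x}[p..p+1]$ form a sequence of the shape
$$(01)^+\,(1z_0)^+\,(01)^+\,(1z_1)^+\cdots,$$
because $f$ is nondecreasing and onto. The predicate
\begin{multline*}
\Dom(p):=\Vis(p)\ \wedge\ R(p)\ \wedge\\
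\exists p'<p\ \bigl(\Vis(p')\ \wedge\ \neg R(p')\ \wedge\
\forall i\ (p'<i<p\implies\neg\Vis(i))\bigr)
\end{multline*}
selects the first position $m_j$ of each run $(1z_j)^+$. Finally, $R(m_j+1)$ holds
iff $j\in E$.
\end{proof}

\begin{remark}
The word $\bf y$ is $k$-automatic, and all the images under $\tau$ have length
$L$, except for two of lengths $L+1$ and $L-1$. If we replaced those two by
$0^L$, then $\bf x$ would be $k$-automatic as well, and the monadic theory of
$(\Enn,<,k^\Enn,R)$ would be decidable.
\end{remark}

\section{Other predicates}
\label{other}

To prove Theorem~\ref{general}, we move the words $X_n$ so that the distinguished
position in \eqref{local} falls at the end of a long gap of $P$.

Call an integer sequence $(u_n)$ {\it dominated, with root $\beta$}, if it
satisfies a linear recurrence with constant coefficients and
$u_n=\pi(n)\beta^n+O(\gamma^n)$, where $\pi$ is a nonzero polynomial and
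$0<\gamma<\beta$. Call it {\it $\Enn$-rational} if $u_n=\xi N^n\zeta$ for a row
vector $\xi$, a square matrix $N$, and a column vector $\zeta$, all with entries
in $\Enn$. We use three classical results.

\begin{itemize}
\item[(i)] (Berstel; see \cite[Chap.~8]{BR}.) If $(u_n)$ is $\Enn$-rational, there
is an $\ell\geq1$ such that each subsequence $(u_{\ell n+j})_n$ is dominated or
eventually zero. The same then holds for every multiple of $\ell$.
\item[(ii)] (Soittola; see \cite[Chap.~8]{BR}.) A dominated sequence of
nonnegative integers is $\Enn$-rational.
\item[(iii)] (Cobham; see \cite[Chap.~7]{AS}.) If $\varphi$ and $\psi$ are
morphisms, possibly erasing, and $\psi(\varphi^\omega(a))$ is an infinite word,
then this word is morphic.
\end{itemize}

\begin{lemma}
Let $P$ be a morphic set with large gaps. There are a dominated sequence
$(u_n)$ with root $\beta>1$, and a number $\theta>1$, with the following
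property. For all large $n$ we have $u_n\in P$, and position $u_n$ of the
characteristic word of $P$ is immediately preceded by at least $\theta^n$ zeros.
\label{gaps}
\end{lemma}

\begin{proof}
Write the characteristic word as $\kappa(\varphi^\omega(a_0))$, with $\kappa$ a
coding and $\varphi$ nonerasing. Let $D_i$ be the set of letters $b$ with
$\kappa(\varphi^i(b))\in0^*$. Since $D_i$ determines $D_{i+1}$, these sets are
ultimately periodic in $i$. Replacing $\varphi$ by a power, we may assume that
$D_i=D_1$ for all $i\geq1$. Call the letters of $D_1$ {\it dead} and the others
{\it live}. The image of a live letter contains a live letter.

For live $b$ and $i\geq1$, let $\ell_i(b)$ and $r_i(b)$ be the numbers of leading
and trailing zeros of $\kappa(\varphi^i(b))$. If $\varphi(b)$ begins with $ub'$,
where $u$ consists of dead letters and $b'$ is live, then
$\ell_{i+1}(b)=|\varphi^i(u)|+\ell_i(b')$. A symmetric formula holds for $r_{i+1}(b)$.
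So the vector of all the numbers $|\varphi^i(b)|$, $\ell_i(b)$, $r_i(b)$ evolves by a
fixed matrix over $\Enn$, and every sum of its coordinates is $\Enn$-rational.

For each $i$, the characteristic word is a concatenation of words
$\kappa(\varphi^i(b))$, one for each letter of the fixed point. Call these its
pieces of level $i$. Let $p<p'$ be consecutive elements of $P$, and let $i+1$ be
the least level at which they lie in a common piece. If $p'-p$ is large enough,
then $i\geq1$. The common piece comes from a letter $a$ with a factorization
$$\varphi(a)=u\,b\,u'\,b'\,u'',$$
where $b,b'$ are live, $u'$ consists of dead letters, $p$ is the last $1$ in the
piece of $b$, and $p'$ is the first $1$ in the piece of $b'$. Let $v$ be the prefix
of $\varphi^\omega(a_0)$ before the first occurrence of $a$. For all $j\geq1$ put
$$U_j=|\varphi^j(\varphi(v)\,u\,b\,u')|+\ell_j(b'),\qquad
G_j=r_j(b)+|\varphi^j(u')|+\ell_j(b').$$
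Then $U_j\in P$, and this position is immediately preceded by $G_j$ zeros.
Moreover $U_i\leq p'$ and $G_i+1=p'-p$.

There are only finitely many such factorizations, and $P$ has large gaps. So for
one of them we have $G_i+1\geq U_i^\epsilon$ along an infinite set of indices $i$ on
which $G_i\to\infty$. By (i), we can pass to an arithmetic progression that
contains infinitely many of these indices and on which $U$ and $G$ are dominated.
Reindex this progression by $n$, and call the roots $\beta$ and $\beta'$. Since $G$
is unbounded and $G\leq U$, we have $1\leq\beta'\leq\beta$.

If $\beta>1$, then $\beta'\geq\beta^\epsilon>1$. We take $u_n=U_n$ and any
$\theta\in(1,\beta')$.

If $\beta=1$, then sufficiently high finite differences of $U$ and $G$ are integers
tending to $0$. So $U_n$ and $G_n$ are polynomials in $n$ for large $n$, and neither
is constant. We take $u_n=U_{2^n}$ and $\theta=3/2$.
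\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Choose $M$ and $\chi$ as in the proof of Theorem~\ref{main}, and carry out the
construction of Theorem~\ref{sample} with $k=2$. By the definition of $\tau$, each
$X_n$ begins with $0$ and has no factor $111$.

Take $(u_n)$, $\beta$, $\theta$ from Lemma~\ref{gaps}, and choose $t$ with
$\min(\beta,\theta)^t>B$. For a sufficiently large $n_0$, the numbers
$v_n=u_{tn+n_0}$, $n\geq0$, form a strictly increasing sequence in $P$, and $v_n$ is
immediately preceded by at least $2LB^n$ positions outside $P$. In particular
$v_0\geq2L>H+3$ and $v_{n+1}-v_n>2LB^{n+1}$. Hence
$$g_n=v_{n+1}-v_n-3-HB^{n+1}-(L-H)B^n$$
is positive. Let $R$ have the characteristic word
$${\bf x}'=0^{v_0-H-3}\ \prod_{n\geq0}\bigl(111\ X_n\ 0^{g_n}\bigr).$$

We first check that ${\bf x}'$ is morphic. Since $\beta^t>B$, the sequence $(g_n)$
is dominated with root $\beta^t$. By (ii) it has the form $\xi N^n\zeta$. Over a new
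alphabet, choose a word $u$ with letter counts $\xi$, a morphism $\mu$ whose images
have the rows of $N$ as letter counts, and a morphism $\nu$ into $0^*$ whose images
have the lengths $\zeta$. Then $\nu(\mu^n(u))=0^{g_n}$. Take two more letters $a,b$,
and let $\varphi$ extend both $\sigma$ and $\mu$ by
$$\varphi(a)=a\,b\,q_{\rm in}\,u,\qquad\varphi(b)=b.$$
Then $\varphi^\omega(a)=a\prod_{n\geq0}b\,\sigma^n(q_{\rm in})\,\mu^n(u)$. Let $\psi$
extend both $\tau$ and $\nu$ by $\psi(a)=0^{v_0-H-3}$ and $\psi(b)=111$. We get
${\bf x}'=\psi(\varphi^\omega(a))$, which is morphic by (iii).

By the choice of $g_n$, the displayed copy of $X_n$ begins at position $v_n-HB^n$.
So \eqref{local} gives ${\bf x}'[v_n..v_n+1]=\chi(M(n))$. The factor $111$ occurs in
${\bf x}'$ only where it is displayed. Since $3+HB^n\leq2LB^n$, the first element of
$P$ at or after the start of the $n$'th such factor is $v_n$. Therefore
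$$\Samp(p):=P(p)\ \wedge\ \exists j<p\ \bigl(R(j)\wedge R(j+1)\wedge R(j+2)\ \wedge\
\forall i\ (j\leq i<p\implies\neg P(i))\bigr)$$
defines $\{v_n:n\geq0\}$. With this definition of $\Samp$, the predicates $\Vis$ and
$\Dom$ encode $E$ exactly as before.
\end{proof}

\section{Consequences}
\label{conseq}

We start with the problem posed in the first section. The facts about a single
computable predicate used in the next proof go back to B\"uchi and Landweber
\cite{BL}.

\begin{corollary}
Let $P$ be a morphic set with large gaps. There is a morphic set $R$ such that the
first-order and monadic theories of $(\Enn,<,P,R)$ both have Turing degree
${\bf 0}''$. In particular, both are undecidable. If $P=k^\Enn$, then $R$ can be
taken primitive morphic.
\label{degree}
\end{corollary}

\begin{proof}
Enumerate, without repetition, the pairs $(a,i)$ such that Turing machine number
$a$ halts on input $i$. Let $h(j)$ be the first coordinate of the $j$'th pair. The
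set $E$ with characteristic word $10^{h(0)}10^{h(1)}1\cdots$ is computable. For each
$a$, a first-order sentence says that $10^a1$ occurs infinitely often in this word.
The sentence is true iff machine $a$ halts on infinitely many inputs, which is a
$\Pi^0_2$-complete property. Theorems~\ref{main} and \ref{general} now give the
lower bound.

For the upper bound, a monadic sentence can be translated into a deterministic
Muller automaton \cite{Bu,Mc}. Its run on a computable word is computable, so an
oracle for ${\bf 0}''$ finds the states that are visited infinitely often.
\end{proof}

When the morphic word is part of the input, very simple questions are already
undecidable.

\begin{corollary}
Fix $k\geq2$. For a set $R$ given by a primitive morphism and a coding,
\begin{itemize}
\item[(a)] the problem whether $R$ contains a power of $k$ is $\Sigma^0_1$-complete;
\item[(b)] the problem whether $R$ contains every power of $k$ is $\Pi^0_1$-complete;
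\item[(c)] the problem whether $R$ contains infinitely many powers of $k$ is
$\Pi^0_2$-complete.
\end{itemize}
\label{problems}
\end{corollary}

\begin{proof}
The upper bounds hold because membership in $R$ is decidable, uniformly in the
input. Given a counter machine and a label $\lambda$, apply
Theorems~\ref{simulate} and \ref{sample}, with $\chi(q)=10$ if $q$ stores $\lambda$ and
$\chi(q)=00$ otherwise. Then $R$ meets $k^\Enn$ iff the machine visits $\lambda$,
which is a $\Sigma^0_1$-complete property. The intersection is infinite iff the
machine visits $\lambda$ infinitely often, which is $\Pi^0_2$-complete. This proves
(a) and (c). Part (b) follows from (a) by complementing the coding.
\end{proof}

The morphic sets are, effectively, the sets recognized by automata in abstract
numeration systems \cite{RM}. So disjointness and inclusion are undecidable for
sets recognized in two such systems, even when one system is ordinary base $2$.

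Our last consequence involves just one morphism. By the {\it middle letter} of a
nonempty word $u$ we mean $u[\lfloor|u|/2\rfloor]$.

\begin{corollary}
Given a nonerasing morphism $\varphi$, a nonempty word $u$, and a set $S$ of
letters, it is undecidable whether the middle letter of some $\varphi^n(u)$ lies
in $S$.
\end{corollary}

\begin{proof}
Given a counter machine, apply Theorems~\ref{simulate} and \ref{sample} with $k=2$,
so that $L=3H$. Take $\sigma'$ and $\tau'$ from the proof of Lemma~\ref{primitive}.
Extend $\sigma'$ to $\varphi$ by a new letter $z$ with $\varphi(z)=z^B$, and let
$u=z^H\tau'(q_{\rm in})$. Then
$$\varphi^n(u)=z^{HB^n}\,\tau'(\sigma^n(q_{\rm in}))$$
has length $4HB^n$. Its middle letter is letter number $HB^n$ of
$\tau'(\sigma^n(q_{\rm in}))$. By Case 1 in the proof of Theorem~\ref{sample}, that
letter has the form $(M(n),i)$. Let $S$ consist of the letters $(q,i)$ for which
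$q\in Q$ stores the halting label. Some middle letter lies in $S$ iff the counter
machine halts.
\end{proof}

\subsection{Open problems}

Our sets $R$ are built for the purpose, and our results say nothing about
particular pairs such as the squares and the powers of $2$. They also leave three
natural classes untouched.

\begin{openproblem}
Is the monadic theory of $(\Enn,<,P,R)$ decidable whenever $P$ and $R$ are both
primitive morphic? Our proofs need one of the two sets to have large gaps.
\end{openproblem}

\begin{openproblem}
Is it decidable whenever $P$ and $R$ are both generated by morphisms of polynomial
growth?
\end{openproblem}

\begin{openproblem}
Is it decidable whenever $P$ is $2$-automatic and $R$ is $3$-automatic? The
cancellation in Theorem~\ref{sample} depends on the relation $B=K^2$ between the two
scales.
\end{openproblem}

\end{document}
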